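\documentclass[11pt]{article}
\usepackage{amsfonts,latexsym,amsmath,amssymb,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sk}{\mathbb S^k}
\newcommand{\g}{\mathfrak g}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\wto}{\rightharpoonup}
\def\pf{\noindent{\bf Proof.\quad}}
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}

\title{The optimal condition for the energy identity of approximate biharmonic maps into spheres and homogeneous spaces in dimension four}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $u_m$ be any weakly convergent sequence of $W^{2,2}$-maps from a four dimensional domain into a sphere or a compact homogeneous space, with bi-tension fields $h_m$. We prove that the energy identity holds if and only if $h_m\wedge u_m$ converges strongly in $W^{-2,2}_\loc$. For spheres we obtain an exact formula for the lost energy, and show that the threshold among Orlicz spaces is $L\log^{1/2}L$. As an application, weak solutions of the heat flow satisfy the energy identity along a subsequence of every sequence of times.
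\end{abstract}

\section{Introduction}

Throughout, $\Omega$ is a smooth bounded domain of $\R^4$, and $N\subset\R^{k+1}$ is an orbit of a closed subgroup $G$ of $O(k+1)$ with Lie algebra $\g$. The main example is the unit sphere $\Sk$, for which we take $G=O(k+1)$. By Moore \cite{Mo}, every compact Riemannian homogeneous space is isometric to such an orbit. We write $P(y)$ for the orthogonal projection onto $T_yN$, and $W^{2,2}(\Omega,N)$ for the set of $W^{2,2}$-maps with values in $N$ almost everywhere. For an open set $U\subset\Omega$, the norm of $W^{-2,2}(U)$ is
$$\|f\|_{W^{-2,2}(U)}=\sup\Big\{\langle f,\varphi\rangle:\ \varphi\in C_0^\infty(U),\ \|\Delta\varphi\|_{L^2}\le1\Big\}.$$
Give $\g$ the inner product $\frac12{\rm tr}(\xi^T\xi')$. For $a,b\in\R^{k+1}$, define $a\wedge b\in\g$ by $\langle a\wedge b,\xi\rangle=\langle a,\xi b\rangle$ for all $\xi\in\g$. For the sphere this is the usual wedge product $ab^T-ba^T$.

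\begin{definition}
The bi-tension field of $u\in W^{2,2}(\Omega,N)$ is the distribution $h(u)=P(u)\Delta^2u$, that is,
\begin{equation}\label{h}
\langle h(u),\psi\rangle=\int_\Omega\big\langle\Delta u,\Delta(P(u)\psi)\big\rangle,\qquad\psi\in C_0^\infty(\Omega,\R^{k+1}).
\end{equation}
The map $u$ is (extrinsic) biharmonic if $h(u)=0$. The torque of $u$ is
\begin{equation}\label{T}
T(u)=\Delta(\Delta u\wedge u)-2\nabla\cdot(\Delta u\wedge\nabla u)\in W^{-2,2}(\Omega,\g).
\end{equation}
\end{definition}

If $h(u)$ is integrable, then $u$ is called an approximate biharmonic map, and $T(u)=h(u)\wedge u$. The formula (\ref{T}) gives a meaning to this product for every $u$.

In dimension four the Hessian energy $\int|\nabla^2u|^2$ is scale invariant, and weakly convergent sequences can lose energy by bubbling. Wang \cite{W1} proved that bubbles account for the whole loss for biharmonic maps into $\Sk$, and Hornung-Moser \cite{HM} treated intrinsic biharmonic maps. Our starting point is the theorem of Wang-Zheng \cite{WZ1}, which gives this energy identity for maps into $\Sk$ whose bi-tension fields are bounded in $L^p$ for some $p>1$. For general targets, see Wang-Zheng \cite{WZ2} ($p>\frac43$) and Laurain-Rivi\`ere \cite{LaR} ($p>1$), and also Liu-Yin \cite{LY} for the absence of necks. The weakest hypothesis that we know in the literature is that of Breiner-Lamm \cite{BL}. For $N=\Sk$ they proved the energy identity under a bound in $L\log L$, and the absence of necks when the $L\log L$-norms do not concentrate. Parker's example \cite{P} for approximate harmonic maps indicates that a bound in $L^1$ cannot suffice.

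We will find a condition that is both necessary and sufficient. By a {\it bubble} we mean a nonconstant biharmonic map $\omega:\R^4\to N$ with $\nabla^2\omega\in L^2$ and $\nabla\omega\in L^4$. Bubbles are smooth and have a limit $\omega(\infty)$ at infinity (see \S2).

\begin{definition}
Let $u_m\wto u$ in $W^{2,2}(\Omega,N)$. A bubble system for $\{u_m\}$ consists of bubbles $\omega_1,\dots,\omega_L$ ($L\ge0$), points $x_m^j\to x_j\in\Omega$ and radii $r_m^j\to0$, such that $u_m(x_m^j+r_m^j\,\cdot)\wto\omega_j$ in $W^{2,2}_\loc(\R^4)$ and
\begin{equation}\label{orth}
\frac{r_m^i}{r_m^j}+\frac{r_m^j}{r_m^i}+\frac{|x_m^i-x_m^j|}{r_m^i+r_m^j}\to\infty\qquad(i\ne j).
\end{equation}
Its remainder is
$$w_m=u_m-u-\sum_{j=1}^L\Big(\omega_j\Big(\frac{\cdot-x_m^j}{r_m^j}\Big)-\omega_j(\infty)\Big).$$
We call $\{u_m\}$ quantized if every subsequence has a further subsequence with a bubble system for which the energy identity
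\begin{equation}\label{id1}
|\nabla^2u_m|^2dx\wto|\nabla^2u|^2dx+\sum_{j=1}^L\Big(\int_{\R^4}|\nabla^2\omega_j|^2\Big)\delta_{x_j}
\end{equation}
holds in the sense of Radon measures on $\Omega$. If one can also arrange that $w_m\to0$ in $L^\infty_\loc(\Omega)$, we call $\{u_m\}$ quantized without necks.
\end{definition}

We will see that (\ref{id1}) is equivalent to $w_m\to0$ in $W^{2,2}_\loc(\Omega)$. In our main theorem the fields $h_m=h(u_m)$ need not be functions.

\begin{theorem}\label{main}
Let $u_m\wto u$ in $W^{2,2}(\Omega,N)$.\\
(i) $\{u_m\}$ is quantized if and only if $T(u_m)\to T(u)$ strongly in $W^{-2,2}_\loc(\Omega)$.\\
(ii) Suppose only that
\begin{equation}\label{nc}
\Big\langle T(u_m),\varphi\Big(\frac{\cdot-x_m}{r_m}\Big)\Big\rangle\to0\quad\mbox{whenever }\varphi\in C_0^\infty(\R^4,\g),\ x_m\to x\in\Omega,\ r_m\to0.
\end{equation}
This is the case if the $h_m$ are uniformly integrable, or if they converge in $W^{-2,2}_\loc$. Then a subsequence has a bubble system, with $L\le C\sup_m\|\nabla^2u_m\|_{L^2}^2$, such that $w_m\to0$ in $W^{1,4}_\loc(\Omega)$ and
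\begin{align}
|\nabla u_m|^4dx&\wto|\nabla u|^4dx+\sum_{j=1}^L\Big(\int_{\R^4}|\nabla\omega_j|^4\Big)\delta_{x_j},\label{id2}\\
|\nabla^2u_m|^2dx&\wto|\nabla^2u|^2dx+\sum_{j=1}^L\Big(\int_{\R^4}|\nabla^2\omega_j|^2\Big)\delta_{x_j}+\nu\label{id3}
\end{align}
for a measure $\nu\ge0$. If $N=\Sk$, then for every open $U\Subset\Omega$ with $\nu(\partial U)=0$,
\begin{equation}\label{defect}
\nu(U)=\lim_{m\to\infty}\big\|T(u_m)-T(u)\big\|^2_{W^{-2,2}(U)}.
\end{equation}
For general $N$, the upper and lower limits of the right side are comparable to $\nu(U)$.
\end{theorem}

This allows us to determine all the spaces that can replace $L^p$ in \cite{WZ1}. By a {\it function lattice} we mean a normed space $X$, continuously embedded in $L^1(\Omega)$, such that every measurable $f$ with $|f|\le|g|$ for some $g\in X$ belongs to $X$ and has $\|f\|_X\le\|g\|_X$. Lebesgue, Lorentz, Orlicz and Morrey spaces are examples.

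\begin{theorem}\label{lattice}
Let $X$ be a function lattice, and consider the weakly convergent sequences in $W^{2,2}(\Omega,\Sk)$ for which $|h_m|$ is bounded in $X$.\\
(i) All of them are quantized if and only if $X$ embeds compactly into $W^{-2,2}_\loc(\Omega)$.\\
(ii) All of them are quantized without necks if and only if the following uniform Kato condition holds for every compact $K\subset\Omega$:
\begin{equation}\label{kato}
\lim_{\delta\to0}\ \sup_{\|g\|_X\le1}\ \sup_{x\in K}\int_{B_\delta(x)}|g(z)|\log\frac1{|x-z|}\,dz=0.
\end{equation}
\end{theorem}

In the two borderline Orlicz spaces the failure is controlled with sharp constants.

\begin{theorem}\label{endpoint}
Let $u_m\wto u$ in $W^{2,2}(\Omega,\Sk)$ and $\alpha\in\{\frac12,1\}$. Suppose that the measures $|h_m|\log^\alpha(e+|h_m|)\,dx$ have bounded mass and converge weakly to $\lambda$. Let $w_m$ and $\nu$ be given by Theorem \ref{main} (ii).\\
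(i) If $\alpha=\frac12$, then $\displaystyle\nu\le\frac1{32\pi^2}\sum_{x\in\Omega}\lambda(\{x\})^2\,\delta_x$.\\
(ii) If $\alpha=1$, then $\nu=0$ and $\displaystyle\limsup_{m\to\infty}\|w_m\|_{L^\infty(K)}\le\frac1{32\pi^2}\max_{x\in K}\lambda(\{x\})$ for every compact $K\subset\Omega$.\\
In neither statement can the constant $\frac1{32\pi^2}$ be lowered.
\end{theorem}

\begin{corollary}\label{orlicz}
Let $N=\Sk$ and let $\Phi$ be a Young function. A bound on $h_m$ in the Orlicz space $L^\Phi(\Omega)$ implies quantization if and only if
$$\lim_{s\to\infty}\frac{\Phi(s)}{s\sqrt{\log s}}=\infty.$$
It implies quantization without necks if and only if $\Phi(s)/(s\log s)\to\infty$.
\end{corollary}

Thus the energy identity holds under a bound in $L\log^\alpha L$ exactly when $\alpha>\frac12$. The sufficiency of the last condition of the corollary is due to \cite{BL}.

The proofs in \cite{WZ1} and \cite{BL} follow Lin-Rivi\`ere \cite{LiR} in pairing an $L^{2,1}$-bound of $\nabla^2u_m$ with $L^{2,\infty}$-smallness on the necks. Such a bound is not available below $L\log L$. We extract the bubbles instead as in the profile decompositions of Solimini \cite{So} and G\'erard \cite{Ge}, which makes the remainder small in $W^{1,4}$. We then show that, up to a negligible error, $T(u_m)-T(u)$ equals $\Delta(\Delta w_m\wedge u_m)$. The divergence form (\ref{T}) is the one used in \cite{W1,WZ1}; see also Chang-Wang-Yang \cite{CWY}. The passage from spheres to homogeneous spaces by means of Killing fields goes back to H\'elein \cite{H1}, and equivariant embeddings were used for energy identities by Bayer-Roberts \cite{BR}. The symmetry is essential to our argument, and we make no claim for other targets.

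Our application concerns the heat flow of biharmonic maps,
\begin{equation}\label{flow}
u_t+h(u)=0\quad\mbox{in }\Omega\times(0,\infty),
\end{equation}
for which global solutions were constructed by Lamm \cite{La}, Gastel \cite{Ga} and Wang \cite{W2}. In \cite{WZ1,WZ2,LaR} the energy identity is obtained along a special sequence of times, chosen so that $\|u_t(t_m)\|_{L^2}\to0$. No such bound is available along an arbitrary sequence, but the criterion of Theorem \ref{main} can still be verified.

\begin{theorem}\label{heat}
Let $u\in L^\infty((0,\infty),W^{2,2}(\Omega,N))$, with $u_t\in L^2(\Omega\times(0,\infty))$, satisfy (\ref{flow}) at almost every time. Take the representative of $u$ that is continuous in $t$ with values in $L^2$. Then $t\mapsto T(u(t))$ is continuous from $[0,\infty)$ to $W^{-2,2}_\loc(\Omega)$ and tends to $0$ as $t\to\infty$.

Consequently, for every sequence $t_m\to t_*\in[0,\infty]$, a subsequence of $u(t_m)$ converges weakly in $W^{2,2}$ and satisfies (\ref{id1}) and (\ref{id2}). The weak limit is $u(t_*)$ if $t_*<\infty$, and is a biharmonic map if $t_*=\infty$.
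\end{theorem}

No energy inequality, boundary condition or partial regularity is assumed. The bubbles may depend on the sequence. Bubbling along every sequence of times was proved by Jendrej-Lawrie-Schlag \cite{JLS} for smooth solutions of the harmonic map flow from $\R^2$ to $\mathbb S^2$, by a different method.

In \S2 we collect the estimates that follow from (\ref{T}). The blow up analysis and the proof of Theorem \ref{main} are in \S3. In \S4 we estimate the energy and the oscillation of the remainder, construct the extremal examples, and prove Theorems \ref{lattice} and \ref{endpoint} and Corollary \ref{orlicz}. Theorem \ref{heat} is proved in \S5.

\section{A priori estimates in terms of the torque}

Constants denoted by $C$ may depend on $N$ and $G$, and repeated indices of derivatives are summed.

The map $a\mapsto a\wedge y$ is the adjoint of $\xi\mapsto\xi y$, whose range is $T_yN$ for $y\in N$. Its pseudoinverse $\Lambda(y):\g\to T_yN$ therefore depends smoothly on $y\in N$, and
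\begin{equation}\label{alg}
\Lambda(y)(a\wedge y)=P(y)a,\qquad c_N|P(y)a|\le|a\wedge y|\le C_N|P(y)a|
\end{equation}
with $c_N>0$. For the sphere, $c_N=C_N=1$, $\Lambda(y)\xi=\xi y$ and $|\xi y|\le|\xi|$.

Since the elements of $\g$ are skew-symmetric, we have for $\varphi\in C_0^\infty(\Omega,\g)$
\begin{equation}\label{weak}
\langle T(u),\varphi\rangle=\int\big\langle\Delta u,(\Delta\varphi)u+2\partial_i\varphi\,\partial_iu\big\rangle=\int\langle\Delta u,\Delta(\varphi u)\rangle.
\end{equation}
This expression is invariant under translations and dilations, and is continuous under weak convergence of $u$ in $W^{2,2}$. By mollification, (\ref{h}) and (\ref{weak}) extend to compactly supported test functions in $W^{2,2}\cap L^\infty$. Since $\varphi u$ is tangent to $N$ and $(\Lambda(u)^*\psi)u=P(u)\psi$, we get
\begin{equation}\label{hT}
\langle T(u),\varphi\rangle=\langle h(u),\varphi u\rangle,\qquad\langle h(u),\psi\rangle=\langle T(u),\Lambda(u)^*\psi\rangle.
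\end{equation}
Hence $h(u)$ is integrable if and only if $T(u)$ is, and then $T(u)=h(u)\wedge u$ and $h(u)=\Lambda(u)T(u)$. For the sphere this gives $|T(u)|=|h(u)|$. In particular, $u$ is biharmonic if and only if $T(u)=0$.

For an $N$-valued $W^{2,2}$-map $v$ put $J(v)=\nabla v\wedge v$, so that $\nabla v=\Lambda(v)J(v)$. We have $\nabla\cdot J=\Delta v\wedge v$ and $\partial_lJ_i-\partial_iJ_l=2\partial_iv\wedge\partial_lv$. Therefore
$$\Delta^2J_i=\partial_iT(v)+2\partial_i\partial_l(\Delta v\wedge\partial_lv)+2\Delta\big(\partial_i\partial_lv\wedge\partial_lv+\partial_iv\wedge\Delta v\big).$$
We abbreviate this as
\begin{equation}\label{J}
\Delta^2J(v)=\nabla T(v)+\nabla^2\cdot Q(\nabla^2v,\nabla v),
\end{equation}
where $Q$ is bilinear with constant coefficients.

Let $\Gamma(x)=\frac1{8\pi^2}\log\frac1{|x|}$, so that $\Delta^2\Gamma=\delta_0$. We use the following standard facts on Lorentz spaces in $\R^4$ (see \cite{H2,O}). One has $W^{1,2}\subset L^{4,2}$ and $L^2\cdot L^{4,2}\subset L^{4/3,1}$. Convolution with $|x|^{-2}$ maps $L^{4/3,1}$ to $L^{4,1}$, and $L^s$ to $L^{2s/(2-s)}$ for $1<s<2$. Convolution with $|x|^{-3}$ maps $L^{4,1}$ to $L^\infty$, and convolution with $|x|^{-1}$ maps $L^{4/3,1}$ to $L^\infty$.

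The next two lemmas are of a known type (see \cite{W1,WZ2,LaR}). We derive them from (\ref{J}) in the form that we need.

\begin{lemma}\label{reg}
There exist $\epsilon_1>0$ and $C$ such that, if $v\in W^{2,2}(B_1,N)$, $\|\nabla^2v\|_{L^2(B_1)}\le\epsilon_1$ and $\|T(v)\|_{L^2(B_1)}\le1$, then $\|v\|_{W^{4,2}(B_{1/2})}\le C$. Biharmonic maps are smooth.
\end{lemma}

\pf Since $v$ is bounded, $J=J(v)$ is bounded in $L^4(B_1)$. If $\epsilon_1$ is small, the linear operator
$$\mathcal KY=\nabla^2\Gamma*\big(1_{B_1}Q(\nabla^2v,\Lambda(v)Y)\big)$$
has norm at most $\frac12$ on $L^4(B_1)$ and on $L^{16}(B_1)$. By (\ref{J}), $H=J-\mathcal KJ$ solves $\Delta^2H=\nabla T(v)$, so $H$ is bounded in $W^{3,2}(B_{7/8})\subset L^\infty(B_{7/8})$. Let $\eta\in C_0^\infty(B_{7/8})$ equal $1$ on $B_{3/4}$. Then
$$(I-\mathcal K)(\eta J)=\eta H+\big(\eta\mathcal KJ-\mathcal K(\eta J)\big).$$
The last bracket is at most $C|x|^{-1}*(1_{B_1}|\nabla^2v||\nabla v|)$, which is bounded in $L^{16}(B_1)$ by Young's inequality. Inverting $I-\mathcal K$ by its Neumann series, we bound $J$ and $\nabla v$ in $L^{16}(B_{3/4})$.

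We now use interior estimates for (\ref{J}) on shrinking balls, together with $\nabla v=\Lambda(v)J$. From $Q\in L^{16/9}$ we get $J\in W^{2,16/9}\subset W^{1,16/5}$ and $\nabla^2v\in L^{16/5}$. Hence $Q\in L^{8/3}$, $J\in W^{2,8/3}\subset W^{1,8}$ and $v\in W^{3,8/3}$. Hence $Q\in W^{1,2}$, $J\in W^{3,2}$ and $v\in W^{4,2}$. Each step comes with a uniform bound. If $T(v)=0$ and $n\ge4$, the same argument leads from $v\in W^{n,2}_\loc$ to $v\in W^{n+1,2}_\loc$. \qed

\begin{lemma}\label{bubble}
There exists $\epsilon_0>0$ such that every bubble $\omega$ satisfies $\|\nabla^2\omega\|_{L^2}\ge\epsilon_0$. Moreover $\nabla\omega\in L^{4,1}(\R^4)$, and $\omega$ has a limit at infinity.
\end{lemma}

\pf By (\ref{J}), $J(\omega)-\nabla^2\Gamma*Q(\nabla^2\omega,\nabla\omega)$ is a biharmonic function in $L^4(\R^4)$, and so it vanishes. Thus
$$\|\nabla\omega\|_{L^{4,1}}\le C\|\nabla^2\omega\|_{L^2}\|\nabla\omega\|_{L^{4,2}}<\infty.$$
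Since $L^{4,1}\subset L^{4,2}$, this also gives the lower bound. The function $\widetilde\omega=\frac{x_i}{2\pi^2|x|^4}*\partial_i\omega$ is continuous and vanishes at infinity, because $C_0^\infty$ is dense in $L^{4,1}$. Finally, $\omega-\widetilde\omega$ is bounded and harmonic, hence constant. \qed

We will also need a test for compactness in $W^{-2,2}$. Fix an even function $0\le\rho\in C_0^\infty(B_1)$ with $\int\rho=1$, and set $\rho_r=r^{-4}\rho(\cdot/r)$.

\begin{lemma}\label{test}
Let $\mathcal F$ be a bounded subset of $W^{-3,2}(\R^4)$ whose elements are supported in a fixed compact set. If
$$\lim_{r_0\to0}\ \sup_{g\in\mathcal F}\int_0^{r_0}r^3\|g*\rho_r\|_{L^2}^2\,dr=0,$$
then $\mathcal F$ is precompact in $W^{-2,2}(\R^4)$.
\end{lemma}

\pf Since $\widehat\rho\ge\cos1$ on $B_1$, we have $\int_0^{r_0}r^3|\widehat\rho(r\zeta)|^2dr\ge c|\zeta|^{-4}$ for $|\zeta|\ge1/r_0$. By Plancherel's theorem, $\int_{|\zeta|\ge1/r_0}|\zeta|^{-4}|\widehat g|^2\to0$ uniformly on $\mathcal F$ as $r_0\to0$. The assertion follows, since $\mathcal F$ is precompact in $W^{-4,2}$ by Rellich's theorem. \qed

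\section{Blow up analysis and the loss of energy}

Let $u_m\wto u$ in $W^{2,2}(\Omega,N)$, and suppose that a bubble system is given. Put $\omega_m^j=\omega_j((\cdot-x_m^j)/r_m^j)$. We treat the weak limit as the term $j=0$, with $\omega_m^0=\omega_0=u$, $x_m^0=0$ and $r_m^0=1$. Then (\ref{orth}) holds for $0\le i\ne j\le L$, and
$$\nabla u_m=\sum_{j=0}^L\nabla\omega_m^j+\nabla w_m,\qquad w_m\wto0\ \mbox{ in }W^{2,2}(\Omega).$$
Derivatives of maps on $\Omega$ are extended by zero to $\R^4$. For $f\in L^{p,q}(\R^4)$, with $1<p<\infty$ and $q<\infty$, let $f_m^j=(r_m^j)^{-4/p}f((\cdot-x_m^j)/r_m^j)$. To view a function {\it at scale $j$} is to apply the inverse of this isometry. Two elementary facts will be used repeatedly.

\smallskip
\noindent(a) If $i\ne j$, then a product $f_m^ig_m^j$ tends to zero in the space given by H\"older's inequality. By density it suffices to check this for bounded $f,g$ with compact support, and then it is immediate from (\ref{orth}).

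\smallskip
\noindent(b) If $F$ is continuous on $N$, then $(F(u_m)-F(\omega_m^j))f_m^j\to0$ in $L^{p,q}(\Omega)$. Indeed, after rescaling, the first factor is bounded and tends to zero locally in measure.

\smallskip
By (a), $\nabla\omega_m^i$ and $\nabla^2\omega_m^i$ tend weakly to zero, in $L^4$ and $L^2$ respectively, at every scale $j\ne i$. Hence $\nabla w_m$ and $\nabla^2w_m$ tend weakly to zero at every scale $0\le j\le L$. Expanding the square, we obtain
\begin{equation}\label{pyth}
\big(|\nabla^2u_m|^2-|\nabla^2w_m|^2\big)dx\wto|\nabla^2u|^2dx+\sum_{j=1}^L\Big(\int_{\R^4}|\nabla^2\omega_j|^2\Big)\delta_{x_j}.
\end{equation}
So (\ref{id1}) is equivalent to $w_m\to0$ in $W^{2,2}_\loc$. By Lemma \ref{bubble}, (\ref{pyth}) also gives
\begin{equation}\label{count}
L\le\epsilon_0^{-2}\sup_m\|\nabla^2u_m\|_{L^2(\Omega)}^2.
\end{equation}

\begin{lemma}\label{extract}
If (\ref{nc}) holds, then a subsequence has a bubble system with $w_m\to0$ in $W^{1,4}_\loc(\Omega)$.
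\end{lemma}

\pf We use the following theorem \cite{So,Ge}. Suppose that $f_m$ is bounded in $L^4(\R^4)$, that $\nabla f_m$ is bounded in $L^2(\R^4)$, and that $r_mf_m(x_m+r_m\cdot)\wto0$ for all choices of $x_m\in\R^4$ and $r_m>0$. Then $f_m\to0$ in $L^4$.

Start with the empty system. Suppose that, for the system constructed so far, $\eta\nabla w_m\not\to0$ in $L^4$ for some $\eta\in C_0^\infty(\Omega)$. Then along a subsequence
$$r_m(\eta\nabla w_m)(x_m+r_m\,\cdot)\wto g\ne0\quad\mbox{in }L^4(\R^4).$$
The $r_m$ are bounded, since otherwise the supports would have measure tending to zero along a subsequence. Since $\nabla w_m\wto0$ at each scale $0\le j\le L$, the sequence $(x_m,r_m)$ is orthogonal to each of these scales in the sense of (\ref{orth}). Also $x_m$ stays within distance $Cr_m$ of ${\rm supp}\,\eta$, because $g\neq0$. Hence $r_m\to0$, and we may assume that $x_m\to x\in{\rm supp}\,\eta$.

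Along a further subsequence, $u_m(x_m+r_m\cdot)\wto\omega$ in $W^{2,2}_\loc(\R^4)$, where $\nabla^2\omega\in L^2$ and $\nabla\omega\in L^4$. By (a), $g=\eta(x)\nabla\omega$, so $\omega$ is not constant. By (\ref{nc}) and the weak continuity of (\ref{weak}), $T(\omega)=0$. Thus $\omega$ can be added to the system. By (\ref{count}) the process stops. \qed

The next lemma is the key step. It shows that the torque depends linearly on the remainder, up to a negligible error.

\begin{lemma}\label{linear}
Suppose that $w_m\to0$ in $W^{1,4}_\loc(\Omega)$, and put $g_m=\Delta w_m\wedge u_m$. Then
\begin{align}
T(u_m)-T(u)-\Delta g_m&\to0\quad\mbox{in }W^{-2,2}_\loc(\Omega),\label{lin1}\\
(I-P(u_m))\Delta w_m&\to0\quad\mbox{in }L^2_\loc(\Omega).\label{lin2}
\end{align}
\end{lemma}

\pf All sums run over $0\le j\le L$. Since bubbles have no torque, $T(u)=\sum T(\omega_m^j)$. For the first term of (\ref{T}), we write
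$$\Delta u_m\wedge u_m-\sum\Delta\omega_m^j\wedge\omega_m^j=g_m+\sum\Delta\omega_m^j\wedge(u_m-\omega_m^j).$$
The last sum tends to zero in $L^2$ by (b). For the second term of (\ref{T}), we write
$$\Delta u_m\wedge\nabla u_m-\sum\Delta\omega_m^j\wedge\nabla\omega_m^j=\Delta u_m\wedge\nabla w_m+\sum(\Delta u_m-\Delta\omega_m^j)\wedge\nabla\omega_m^j.$$
Let $U\Subset\Omega$, and let $\varphi_m\in C_0^\infty(U,\g)$ satisfy $\|\Delta\varphi_m\|_{L^2}\le1$. We must show that the integral of the right side against $\nabla\varphi_m$ tends to zero. For the first product this is clear, since it tends to zero in $L^{4/3}(U)$.

View the $j$-th term of the sum at scale $j$. There $\Delta u_m-\Delta\omega_m^j$ tends weakly to zero in $L^2$. The rescaled gradients $\nabla\widetilde\varphi_m$ are bounded in $L^4(\R^4)$ and precompact in $L^2_\loc$. Approximating $\nabla\omega_j$ in $L^4$ by bounded functions with compact support, we see that the products $\partial_i\widetilde\varphi_m\,\partial_i\omega_j$ are precompact in $L^2(\R^4)$. So this integral also tends to zero, and (\ref{lin1}) is proved.

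Differentiating $(I-P(v))\nabla v=0$ shows that every $N$-valued map satisfies $(I-P(v))\Delta v=A(v)(\nabla v,\nabla v)$, where $A(y)$ is bilinear and smooth in $y$. By (a), (b) and the hypothesis, we have in $L^2_\loc$
\begin{align*}
(I-P(u_m))\Delta u_m&=\sum A(\omega_m^j)(\nabla\omega_m^j,\nabla\omega_m^j)+o(1)\\
&=\sum(I-P(\omega_m^j))\Delta\omega_m^j+o(1)=\sum(I-P(u_m))\Delta\omega_m^j+o(1).
\end{align*}
This is (\ref{lin2}). \qed

\begin{lemma}\label{twosided}
Suppose that $w_m\to0$ in $W^{1,4}_\loc(\Omega)$ and $|\nabla^2w_m|^2dx\wto\nu$. Then for every open $U\Subset\Omega$,
\begin{align}
\limsup_{m\to\infty}\|T(u_m)-T(u)\|_{W^{-2,2}(U)}&\le C_N\,\nu(\overline U)^{1/2},\label{upper}\\
\liminf_{m\to\infty}\|T(u_m)-T(u)\|_{W^{-2,2}(U)}&\ge c_N\,\nu(U)^{1/2}.\label{lower}
\end{align}
The inequality (\ref{lower}) also holds with $T(u_m)$ in place of $T(u_m)-T(u)$.
\end{lemma}

\pf The difference $|\nabla^2w_m|^2-|\Delta w_m|^2$ is the divergence of a field bounded by $C|\nabla^2w_m||\nabla w_m|$, which tends to zero in $L^1$. Hence $|\Delta w_m|^2dx\wto\nu$. By (\ref{alg}) and (\ref{lin2}), every weak limit of $|g_m|^2dx$ lies between $c_N^2\nu$ and $C_N^2\nu$. Now (\ref{upper}) follows from (\ref{lin1}).

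For (\ref{lower}), note that $g_m\wto0$ in $L^2$. Let $\psi_m$ be the Newton potential with $\Delta\psi_m=1_Ug_m$. Take $\eta\in C_0^\infty(U)$ with $0\le\eta\le1$, and put $\varphi_m=\eta\psi_m$. Then $\varphi_m\wto0$ in $W^{2,2}_0(U)$, and $\Delta\varphi_m-\eta g_m\to0$ in $L^2$ by Rellich's theorem. By (\ref{lin1}),
$$\langle T(u_m)-T(u),\varphi_m\rangle=\int\eta|g_m|^2+o(1)\ge\|\Delta\varphi_m\|_{L^2}^2+o(1).$$
So the left side of (\ref{lower}) is at least $\liminf\|\Delta\varphi_m\|_{L^2}\ge c_N(\int\eta^2d\nu)^{1/2}$. Let $\eta\uparrow1_U$. The last assertion holds because $\langle T(u),\varphi_m\rangle\to0$. \qed

\noindent{\bf Proof of Theorem \ref{main}}:

\smallskip
Let $\varphi_m=\varphi((\cdot-x_m)/r_m)$ be as in (\ref{nc}). Both $\varphi_m$ and $\varphi_mu_m$ are bounded in $W^{2,2}\cap L^\infty$, and their supports shrink to a point. Hence they tend weakly to zero in $W^{2,2}$. In view of (\ref{hT}), the condition (\ref{nc}) therefore holds if $T(u_m)$ or $h_m$ converges in $W^{-2,2}_\loc$, and also if the $h_m$ are uniformly integrable.

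To prove (ii), take the system given by Lemma \ref{extract}, and pass to a subsequence along which $|\nabla^2w_m|^2dx\wto\nu$. Then (\ref{id3}) follows from (\ref{pyth}). The identity (\ref{id2}) follows from $\nabla w_m\to0$ in $L^4_\loc$, since $|\nabla\omega_m^i|^3|\nabla\omega_m^j|\to0$ in $L^1$ for $i\ne j$ by (a). The assertions on $\nu$ follow from Lemma \ref{twosided}.

For (i), suppose first that $T(u_m)\to T(u)$ in $W^{-2,2}_\loc$. Then (ii) applies to every subsequence, and $\nu=0$ by (\ref{lower}). Conversely, suppose that $\{u_m\}$ is quantized. Then every subsequence has a further subsequence with $w_m\to0$ in $W^{2,2}_\loc$, hence in $W^{1,4}_\loc$. Along it $T(u_m)\to T(u)$ in $W^{-2,2}_\loc$ by (\ref{upper}). So the whole sequence converges. \qed

\section{Sharp estimates of energy and oscillation in the neck region}

In this section $N=\Sk$. We first estimate the remainder pointwise. There is an absolute constant $C_0\ge1$ such that, for a ball $B$ of diameter at most $1$ and $x,z\in B$,
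\begin{equation}\label{kernel}
\frac1{2\pi^2}\int_B\frac{dy}{|x-y|^3|y-z|}\le\log\frac{C_0}{|x-z|}.
\end{equation}
Indeed, the region $|y-x|\le2|x-z|$ contributes a bounded amount, and outside it one uses $|y-z|\ge|y-x|-|x-z|$. Fix $x_0\in\Omega$ and $\delta\le\frac18$ with $B_{4\delta}(x_0)\Subset\Omega$. For a finite $\g$-valued measure $f$ put
$$\mathcal P_\delta(f)=\sup_{x\in B_\delta(x_0)}\int_{B_{4\delta}(x_0)}\log\frac{C_0}{|x-z|}\,d|f|(z).$$

\begin{lemma}\label{osc}
Suppose that $w_m\to0$ in $W^{2,2}_\loc(\Omega)$ and that $h_m$ is bounded in $L^1(\Omega)$. Then $T(u)$ is a finite measure, and
$$\limsup_{m\to\infty}\|w_m\|_{L^\infty(B_\delta(x_0))}\le\frac1{8\pi^2}\Big(\limsup_{m\to\infty}\mathcal P_\delta(T(u_m))+\mathcal P_\delta(T(u))\Big).$$
\end{lemma}

\pf All balls are centered at $x_0$, and all sums run over $0\le j\le L$. The functions $f_m=T(u_m)$ converge to $f=T(u)$ weakly as measures. Put
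$$Z_m=J(u_m)-\sum J(\omega_m^j),\qquad Q_m=Q(\nabla^2u_m,\nabla u_m)-\sum Q(\nabla^2\omega_m^j,\nabla\omega_m^j).$$
Then $Z_m\to0$ in $L^2$ by Rellich's theorem. On $B_{4\delta}$ we have $\nabla^2w_m\to0$ in $L^2$ and $\nabla w_m\to0$ in $L^{4,2}$. Together with (a), this gives $Q_m\to0$ in $L^{4/3,1}(B_{4\delta})$.

Let $\chi\in C_0^\infty(B_{4\delta})$ satisfy $0\le\chi\le1$ and $\chi=1$ on $B_{7\delta/2}$. The functions $\nabla\Gamma*(\chi(f_m-f))$ are bounded in $W^{1,1}(B_{4\delta})$ and tend to zero as distributions, hence in $L^1(B_{4\delta})$. By (\ref{J}),
$$Z_m-\nabla\Gamma*(\chi(f_m-f))-\nabla^2\Gamma*(\chi Q_m)$$
is biharmonic in $B_{7\delta/2}$. It tends to zero in $L^1$, and so uniformly on $B_{3\delta}$. Thus
$$Z_m-\nabla\Gamma*(\chi(f_m-f))\to0\quad\mbox{in }L^{4,1}(B_{3\delta}).$$
In the same way, $J(u)-\nabla\Gamma*(\chi f)\in L^{4,1}(B_{3\delta})$. Also $J(\omega_j)\in L^{4,1}(\R^4)$ for $j\ge1$, by Lemma \ref{bubble}. Using (b), we conclude that
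\begin{align*}
\nabla w_m&=\Lambda(u_m)Z_m+\sum\big(\Lambda(u_m)-\Lambda(\omega_m^j)\big)J(\omega_m^j)\\
&=\Lambda(u_m)\,\nabla\Gamma*(\chi f_m)-\Lambda(u)\,\nabla\Gamma*(\chi f)+e_m,
\end{align*}
where $e_m\to0$ in $L^{4,1}(B_{3\delta})$. Since $\Lambda$ has norm one,
$$|\nabla w_m|\le\frac1{8\pi^2}|x|^{-1}*\big(\chi|f_m|+\chi|f|\big)+|e_m|\quad\mbox{in }B_{3\delta}.$$
Cutting off $w_m$ between $B_{2\delta}$ and $B_{3\delta}$, we have for almost every $x\in B_\delta$
$$|w_m(x)|\le\frac1{2\pi^2}\int_{B_{3\delta}}\frac{|\nabla w_m(y)|}{|x-y|^3}\,dy+C_\delta\|w_m\|_{L^1}.$$
The last term and the contribution of $e_m$ tend to zero uniformly. The lemma now follows from (\ref{kernel}). \qed

All our examples come from the next lemma, which prescribes the torque exactly.

\begin{lemma}\label{circle}
There is a unit element $\xi_0\in\g$ with the following property. For every real $f\in L^1\cap W^{-2,2}(\Omega)$ there exists $\vartheta\in W_0^{2,2}(\Omega)$, with $\|\Delta\vartheta\|_{L^2}\le\|f\|_{W^{-2,2}(\Omega)}$, such that $u_f=(\cos\vartheta,\sin\vartheta,0,\dots,0)$ satisfies
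$$T(u_f)=f\xi_0,\qquad|h(u_f)|=|f|.$$
Suppose moreover that $f_m\in L^\infty$ tend to zero in $L^1\cap W^{-2,2}(\Omega)$, and that $\Gamma*f_m(x_m)\to c$ for points $x_m$ in a compact set $K\subset\Omega$. Then $u_{f_m}$ converges strongly in $W^{2,2}$ to the constant map $u_0$, and $|u_{f_m}(x_m)-u_0|\to2|\sin\frac c2|$. Each $u_{f_m}$ is continuous in $\Omega$.
\end{lemma}

\pf Let $\vartheta$ minimize the convex functional $\frac12\int(|\Delta\vartheta|^2+|\nabla\vartheta|^4)-\langle f,\vartheta\rangle$ on $W_0^{2,2}(\Omega)$. Then
$$\Delta^2\vartheta-2\nabla\cdot(|\nabla\vartheta|^2\nabla\vartheta)=f,$$
and testing with $\vartheta$ gives the bound. Write $u=u_f$ and $\tau=(-\sin\vartheta,\cos\vartheta,0,\dots,0)$. Then $\xi_0=\tau\wedge u$ does not depend on $\vartheta$. From $\nabla u=(\nabla\vartheta)\tau$ and $\Delta u=(\Delta\vartheta)\tau-|\nabla\vartheta|^2u$ we get
$$\Delta u\wedge u=(\Delta\vartheta)\xi_0,\qquad\Delta u\wedge\nabla u=|\nabla\vartheta|^2(\nabla\vartheta)\xi_0.$$
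Hence $T(u)=f\xi_0$.

In the second situation $\vartheta_m\to0$ in $W^{2,2}$, so $V_m=|\nabla\vartheta_m|^2\nabla\vartheta_m\to0$ in $L^{4/3,1}$. The functions $\partial_i\Gamma*V_{m,i}$ are therefore continuous and tend to zero uniformly. The function $\vartheta_m-\Gamma*f_m-2\partial_i\Gamma*V_{m,i}$ is biharmonic in $\Omega$ and tends to zero in $L^1(\Omega)$. Hence $\vartheta_m$ is continuous and $\vartheta_m(x_m)\to c$. \qed

In the second situation of the lemma every bubble system is empty, by (\ref{pyth}). So $w_m=u_{f_m}-u_0$, and for $0<c<2\pi$ the sequence is not quantized without necks.

\medskip
\noindent{\bf Proof of Theorem \ref{lattice}}:

\smallskip
(i) Since $|T(u_m)|=|h_m|$, the components of $T(u_m)$ are bounded in $X$. If the embedding is compact, then $T(u_m)\to T(u)$ in $W^{-2,2}_\loc$, and Theorem \ref{main} applies.

Conversely, assume that all the sequences in question are quantized. Let $f_m$ be bounded in both $X$ and $W^{-2,2}(\Omega)$, with supports in a fixed compact subset of $\Omega$. Then $u_{f_m}$ is bounded in $W^{2,2}$, and Theorem \ref{main} (i) shows that
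\begin{equation}\label{sub}
\{f_m\}\mbox{ has a subsequence that converges in }W^{-2,2}(\Omega).
\end{equation}
It remains to show that, for $\eta\in C_0^\infty(\Omega)$, the set $\{\eta g:\|g\|_X\le1\}$ is bounded in $W^{-2,2}(\Omega)$. If it is not, then by truncation there are $g_m\in L^\infty$ with $\|g_m\|_X\le1$ and $\|\eta g_m\|_{W^{-2,2}}\to\infty$. The functions $f_m=\eta g_m/\|\eta g_m\|_{W^{-2,2}}$ have norm one in $W^{-2,2}$ and tend to zero in $X\subset L^1$. This contradicts (\ref{sub}).

(ii) Assume (\ref{kato}). For any $g\in L^1(\R^4)$,
$$\int_0^{r_0}r^3\|g*\rho_r\|_{L^2}^2\,dr\le C\iint_{|x-z|<2r_0}|g(x)||g(z)|\log\frac{2r_0}{|x-z|}\,dx\,dz.$$
By Lemma \ref{test}, $X$ embeds compactly into $W^{-2,2}_\loc$, and so the sequence is quantized. By (\ref{kato}), $\sup_m\mathcal P_\delta(T(u_m))\to0$ as $\delta\to0$, for every $x_0\in\Omega$. By lower semicontinuity, $\mathcal P_\delta(T(u))\to0$ as well. Lemma \ref{osc} and a finite covering give $w_m\to0$ in $L^\infty_\loc$.

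Conversely, assume that all the sequences are quantized without necks, and that (\ref{kato}) fails on $K$. By taking absolute values, truncating and multiplying by constants at most $1$, we find $c\in(0,\pi)$, $x_m\in K$, $\delta_m\to0$ and $0\le f_m\in L^\infty$ with
$${\rm supp}\,f_m\subset\overline{B_{\delta_m}(x_m)},\qquad\|f_m\|_X\le1,\qquad\Gamma*f_m(x_m)=c.$$
Then $\|f_m\|_{L^1}\le8\pi^2c/\log\frac1{\delta_m}\to0$. The embedding is compact by (i), so $f_m\to0$ in $W^{-2,2}(\Omega)$. Lemma \ref{circle} gives a contradiction. \qed

\noindent{\bf Proof of Theorem \ref{endpoint}}:

\smallskip
In both cases the $h_m$ are uniformly integrable, so Theorem \ref{main} (ii) applies.

(i) Let $U\Subset\Omega$ be open, and let $\varphi\in C_0^\infty(U,\g)$ satisfy $\|\Delta\varphi\|_{L^2}\le1$. Adams's inequality \cite[Theorem 2]{A} states that
$$\int_U\exp\Big(\frac2{\pi^2}\big||x|^{-2}*g\big|^2\Big)\le C|U|$$
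whenever $g$ is supported in $U$ and $\|g\|_{L^2}\le1$. Since $|\varphi|\le\frac1{4\pi^2}|x|^{-2}*|\Delta\varphi|$, it gives $\int_U\exp(32\pi^2|\varphi|^2)\le C|U|$. For $a,s\ge0$ and $0<\kappa<32\pi^2$ we have
$$as\le\kappa^{-1/2}a\log^{1/2}(e+a)+se^{\kappa s^2},$$
as one sees by comparing $a$ with $e^{\kappa s^2}$. Taking $a=|h_m|$ and $s=|\varphi|$, we get
$$\|T(u_m)\|_{W^{-2,2}(U)}\le\kappa^{-1/2}\int_U|h_m|\log^{1/2}(e+|h_m|)+C_\kappa|U|.$$
Let $\sigma=\kappa^{-1/2}\lambda+C_\kappa\,dx$. The last assertion of Lemma \ref{twosided} gives $\nu(U)\le\sigma(\overline U)^2$. It follows that $\nu(E)\le\sigma(E)^2$ for compact sets $E$, and then for all Borel sets.

We conclude as in Lions \cite{Li}. The complement of the set of atoms of $\lambda$ can be partitioned into sets of arbitrarily small $\sigma$-measure, so it has $\nu$-measure zero. At an atom, $\nu(\{x\})\le\kappa^{-1}\lambda(\{x\})^2$. Now let $\kappa\uparrow32\pi^2$.

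(ii) The functions $|h_m|\log^{1/2}(e+|h_m|)$ are uniformly integrable, so $\nu=0$ by (i). For $a\ge0$, $s\ge1$ and $0<\kappa<4$ we have
$$a\log s\le\kappa^{-1}a\log(e+a)+s^\kappa\log s.$$
Taking $a=|h_m(z)|$ and $s=C_0/|x-z|$, we get
$$\limsup_{\delta\to0}\limsup_{m\to\infty}\mathcal P_\delta(T(u_m))\le\kappa^{-1}\lambda(\{x_0\}).$$
As $T(u)$ is the weak $L^1$-limit of $T(u_m)$, it lies in $L\log L$ by convexity. The same inequality then gives $\mathcal P_\delta(T(u))\to0$. Apply Lemma \ref{osc}, cover $K$ by finitely many small balls, and let $\kappa\uparrow4$.

It remains to prove sharpness. Assume $0\in\Omega$, fix $a>0$, and take any sequence $s_m\to\infty$. Put
\begin{equation}\label{example}
f_m=s_m1_{B_{r_m}},\qquad a_m:=s_m|B_{r_m}|=a(\log s_m)^{-\alpha},\qquad u_m=u_{f_m},
\end{equation}
where the second relation defines $r_m$. Then $f_m\to0$ in $L^1$, $\lambda=a\delta_0$, and $\log s_m=(4+o(1))\log\frac1{r_m}$. Let $U$ be $\Omega$ or a ball centered at $0$. The Green function of $\Delta^2$ on $U$ with clamped boundary conditions differs from $\Gamma(x-z)$ by a bounded function near $(0,0)$. Hence
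$$\|f_m\|_{W^{-2,2}(U)}^2=\frac{a_m^2}{8\pi^2}\Big(\log\frac1{r_m}+O(1)\Big),\qquad\Gamma*f_m(0)=\frac{a_m}{8\pi^2}\Big(\log\frac1{r_m}+O(1)\Big).$$

If $\alpha=\frac12$, the first quantity tends to $a^2/(32\pi^2)$. So $u_m$ is bounded in $W^{2,2}$, and any weak limit $u$ has $T(u)=0$. By (\ref{defect}), $\nu=\frac{a^2}{32\pi^2}\delta_0$, which is equality in (i).

If $\alpha=1$, the first quantity tends to $0$ and the second to $a/(32\pi^2)$. By Lemma \ref{circle}, $|w_m(0)|\to2|\sin\frac a{64\pi^2}|$. Letting $a\to0$ shows that the constant in (ii) is optimal. \qed

\noindent{\bf Proof of Corollary \ref{orlicz}}:

\smallskip
Let $\alpha\in\{\frac12,1\}$. If $\Phi(s)/(s\log^\alpha s)\to\infty$ and $h_m$ is bounded in $L^\Phi$, then the functions $|h_m|\log^\alpha(e+|h_m|)$ are uniformly integrable. Every limit measure $\lambda$ is then free of atoms, and Theorem \ref{endpoint} gives the conclusion.

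Otherwise there are $s_m\to\infty$ with $\Phi(s_m)\le Cs_m\log^\alpha s_m$. The functions $f_m$ in (\ref{example}), with $a=1$, are then bounded in $L^\Phi$. A weakly convergent subsequence of $u_m$ is not quantized if $\alpha=\frac12$, and is not quantized without necks if $\alpha=1$. \qed

\section{Proof of Theorem \ref{heat}}

We return to a general orbit $N$. At each length scale $r$ we will compare $u(t)$ with the solution at a suitable time in $(t,t+r^4)$, and then sum the errors over all scales.

For a map $u$ defined on $B_r(x)$, put
$$b(x,r)=\sup\Big\{\langle T(u),\varphi\rangle:\ \varphi\in C_0^\infty(B_r(x),\g),\ |\nabla^4\varphi|\le r^{-4}\Big\},\qquad d\mu(x,r)=\frac{dx\,dr}{r^5}.$$
Both $b$ and $\mu$ are scale invariant. In this section $C$ may depend on the energy bound $M$, and $C_\theta$ may also depend on $\theta$.

\begin{lemma}\label{compare}
Let $u,v\in W^{2,2}(B_2,N)$ have Hessians bounded by $M$ in $L^2$. Put
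$$d=\|u-v\|_{L^2(B_2)}+\|T(v)\|_{L^2(B_2)},\qquad\beta=\|\nabla^2u\|_{L^{8/5}(B_2)},$$
and assume $d\le1$. Then
\begin{equation}\label{rough}
b(0,1)^2\le Cd,
\end{equation}
and for every $0<\theta\le\frac1{20}$,
\begin{equation}\label{fine}
b(0,1)^2\le C_\theta\big(d^2+\beta^{5/2}\big)+C\int_{B_{7/4}\times(0,3\theta)}s^2\,b(y,s)^2\,d\mu(y,s).
\end{equation}
\end{lemma}

\pf Let $\varphi\in C_0^\infty(B_1,\g)$ with $|\nabla^4\varphi|\le1$, so that $\|\varphi\|_{C^4}\le C$. By (\ref{weak}), one integration by parts and interpolation,
$$|\langle T(u)-T(v),\varphi\rangle|\le C\|u-v\|_{W^{1,2}}\le Cd^{1/2}.$$
This gives (\ref{rough}). The proof of (\ref{fine}) has three steps.

\smallskip
\noindent{\it Step 1. Covering the points where $v$ concentrates.} Let $n$ be the integer part of $M^2/\epsilon_1^2$, and let $\sigma=10^{-n-1}\theta$. Call $y\in B_{3/2}$ bad if $\|\nabla^2v\|_{L^2(B_\sigma(y))}>\epsilon_1$. Let $Y$ be a maximal set of bad points for which the balls $B_\sigma(y)$ are disjoint. It has at most $n$ elements, and for $s=10\sigma$ the balls $B_{s/4}(y)$, $y\in Y$, cover all bad points.

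If two points of $Y$ are at distance less than $2s$, delete one of them and replace $s$ by $10s$. This preserves the covering property. After at most $n$ such operations the balls $B_s(y)$, $y\in Y$, are disjoint, and $\sigma\le s\le\theta$.

\smallskip
\noindent{\it Step 2. Making $\varphi$ constant near these points.} Fix $\chi\in C_0^\infty(B_1)$ with $\chi=1$ on $B_{1/2}$, and put
$$\psi_y=\chi\Big(\frac{\cdot-y}s\Big)\big(\varphi-\varphi(y)\big),\qquad\widetilde\varphi=\varphi-\sum_{y\in Y}\psi_y.$$
Since $|\nabla^4\psi_y|\le Cs^{-3}$, we have $|\langle T(u),\psi_y\rangle|\le Cs\,b(y,s)$. Moreover $b(y,s)\le81\,b(y',s')$ for all $(y',s')$ in $B_s(y)\times(2s,3s)$, and the $\mu$-measure of this set is an absolute constant. Hence $|\langle T(u),\varphi-\widetilde\varphi\rangle|^2$ is bounded by the last term of (\ref{fine}), with $C$ independent of $\theta$.

We have $\|\widetilde\varphi\|_{C^4}\le C_\theta$. The support of $\nabla\widetilde\varphi$ lies in $B_{3/2}$ and contains no bad point. By Lemma \ref{reg} and scaling, it is covered by at most $C_\theta$ balls $B^l$ of radius $\sigma/2$ with $\|v\|_{W^{4,2}(B^l)}\le C_\theta$.

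\smallskip
\noindent{\it Step 3. Comparing $u$ with $v$.} Choose an affine map $\ell$ with $\|u-\ell\|_{W^{2,8/5}(B_2)}\le C\beta$. As $\beta\le C$, the coefficients of $\ell$ are bounded. For $z=u$ and for $z=v$, (\ref{weak}) gives
$$\langle T(z),\widetilde\varphi\rangle=\int\big\langle z-\ell,\Delta^2(\widetilde\varphi\ell)\big\rangle+q(z-\ell),\qquad q(f):=\int\big\langle\Delta f,(\Delta\widetilde\varphi)f+2\partial_i\widetilde\varphi\,\partial_if\big\rangle.$$
The first terms for $u$ and for $v$ differ by at most $C_\theta d$. Since $W^{2,8/5}\subset W^{1,8/3}$, and $\frac83$ is conjugate to $\frac85$,
$$|q(u-\ell)|\le C_\theta\beta^2.$$
The integrand of $q$ vanishes outside the support of $\nabla\widetilde\varphi$. Interpolating between $L^2$ and $W^{4,2}$ on each $B^l$, we get
$$|q(v-\ell)|\le C_\theta\sum_l\|v-\ell\|_{W^{2,2}(B^l)}\|v-\ell\|_{W^{1,2}(B^l)}\le C_\theta\|v-\ell\|_{L^2(B_2)}^{\frac12+\frac34}\le C_\theta(d+\beta)^{5/4}.$$
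Finally $|\langle T(v),\widetilde\varphi\rangle|\le C_\theta d$. Altogether $|\langle T(u),\widetilde\varphi\rangle|\le C_\theta(d+\beta^{5/4})$, and (\ref{fine}) follows. \qed

\noindent{\bf Proof of Theorem \ref{heat}}:

\smallskip
The map $t\mapsto u(t)$ is weakly continuous in $W^{2,2}$, and $\|u(t)\|_{W^{2,2}}\le M$ for every $t\ge0$ and some $M$. The main point is that $\{T(u(t)):t\ge0\}$ is precompact in $W^{-2,2}_\loc$. For $r_0>0$ put
$$\delta=\delta(r_0)=\sup_{t\ge0}\Big(\int_t^{t+r_0^4}\!\!\int_\Omega|u_t|^2\Big)^{1/2},\qquad D=\big\{(x,r):0<r<r_0,\ B_{3r}(x)\subset\Omega\big\}.$$
Then $\delta\to0$ as $r_0\to0$. Fix $t$, and let $b$ refer to the map $u(t)$.

\smallskip
\noindent{\bf Claim}. For small $r_0$, and with $C$ independent of $t$ and $r_0$,
\begin{equation}\label{claim}
I:=\int_Db^2\,d\mu\le C\delta^{1/5}.
\end{equation}

We first check that $I$ is finite. Extend $\Delta u\wedge u\in L^2$ and $\Delta u\wedge\nabla u\in L^{4/3}$ by zero. Then (\ref{T}) defines an extension $S$ of $T(u(t))$ to $\R^4$ with $\int|\zeta|^{-4}|\widehat S|^2<\infty$. Put $S_r=(1-r^2\Delta)^{-2}S$. Then $b(x,r)\le Cr^2\|S_r\|_{L^2(B_r(x))}$, and so
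$$I\le C\int_0^\infty r^3\|S_r\|_{L^2}^2\,dr=C\int|\zeta|^{-4}|\widehat S|^2<\infty.$$

For $0<r<r_0$ put $e(r)=r^{-2}\int_t^{t+r^4}\|u_t\|_{L^2(\Omega)}$. The inequalities of Cauchy-Schwarz and Hardy give
$$e(r)\le\delta,\qquad\int_0^{r_0}e(r)^2\,\frac{dr}r\le\delta^2.$$
Choose $t'\in(t,t+r^4)$ at which (\ref{flow}) holds and $\|u_t(t')\|_{L^2}\le r^{-2}e(r)$. Put $v_r=u(t')$, so that $\|u(t)-v_r\|_{L^2}\le r^2e(r)$. For $(x,r)\in D$ we apply Lemma \ref{compare} to $u(t)$ and $v_r$, rescaled from $B_{2r}(x)$ to $B_2$. The quantities in the lemma are
\begin{align*}
d(x,r)&=r^{-2}\|u(t)-v_r\|_{L^2(B_{2r}(x))}+r^2\|T(v_r)\|_{L^2(B_{2r}(x))},\\
\beta(x,r)&=r^{-1/2}\|\nabla^2u(t)\|_{L^{8/5}(B_{2r}(x))}.
\end{align*}
We have $d(x,r)\le C\delta\le1$ for small $r_0$. For each $r$, Fubini's theorem gives
$$r^{-4}\int_{\{x:\,(x,r)\in D\}}d(x,r)^2\,dx\le Ce(r)^2.$$

Next, let $\mathcal M^{8/5}$ be the Hardy-Littlewood maximal function of $1_\Omega|\nabla^2u(t)|^{8/5}$. Then $\|\mathcal M\|_{L^2}\le C$ and $\beta(x,r)\le Cr^2\mathcal M(x)$. Integrating first in $r$, we find for every $\gamma>0$ that
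$$\mu\big(D\cap\{\beta>\gamma\}\big)\le C\gamma^{-2},\qquad\mbox{and hence}\qquad\int_{D\cap\{\beta\le\gamma\}}\beta^{5/2}\,d\mu\le C\gamma^{1/2}.$$

Where $\beta>\gamma$ we use (\ref{rough}). Elsewhere we use (\ref{fine}), which now reads
$$b(x,r)^2\le C_\theta\big(d(x,r)^2+\beta(x,r)^{5/2}\big)+C\int_{B_{7r/4}(x)\times(0,3\theta r)}\frac{s^2}{r^2}\,b(y,s)^2\,d\mu(y,s).$$
The pairs $(y,s)$ in this integral belong to $D$. For a fixed pair,
$$\int_{s/(3\theta)}^\infty\int_{B_{7r/4}(y)}\frac{s^2}{r^2}\,\frac{dx\,dr}{r^5}=C\theta^2.$$
Integration over $D$ therefore yields
$$I\le C\delta\gamma^{-2}+C_\theta\big(\delta^2+\gamma^{1/2}\big)+C\theta^2I.$$
Fix $\theta$ with $C\theta^2\le\frac12$, and take $\gamma=\delta^{2/5}$ (or let $\gamma\to0$ if $\delta=0$). This proves the Claim.

\smallskip
Let $\eta\in C_0^\infty(\Omega)$ and $r<r_0\le\min\{1,\frac14{\rm dist}({\rm supp}\,\eta,\partial\Omega)\}$. The function $(\eta T(u(t)))*\rho_r$ vanishes at $x$ unless $(x,r)\in D$, and there it is bounded by $C_\eta r^{-4}b(x,r)$. By (\ref{claim}),
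$$\sup_{t\ge0}\int_0^{r_0}r^3\big\|(\eta T(u(t)))*\rho_r\big\|_{L^2}^2\,dr\le C_\eta\,\delta(r_0)^{1/5}.$$
Lemma \ref{test} gives the asserted precompactness.

By (\ref{weak}), $t\mapsto T(u(t))$ is continuous in the sense of distributions. By precompactness it is continuous in $W^{-2,2}_\loc$. Now let $t_m\to\infty$ and $u(t_m)\wto u_\infty$. Choose $t_m'\in(t_m,t_m+1)$ with $\|h(u(t_m'))\|_{L^2}\to0$. Since $\|u(t_m)-u(t_m')\|_{L^2}\to0$, we also have $u(t'_m)\wto u_\infty$, and so $T(u_\infty)=0$. Thus $u_\infty$ is biharmonic, and $T(u(t))\to0$ in $W^{-2,2}_\loc$ as $t\to\infty$. The remaining assertions follow from Theorem \ref{main}. \qed

\end{document}
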